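\documentclass[10pt]{article}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\g}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\1}{\mathbf 1}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ev}{ev}

\begin{document}

\title{Exponential Type and Holomorphic Induction\\
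for Root Graded Banach--Lie Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $P$ be a parabolic subgroup of a connected weakly root graded
Banach--Lie group $G$. M\"uller, Neeb and Sepp\"anen proved that
holomorphic induction from $P$ to $G$ takes Banach representations to
Banach representations, and they identified the induced module inside a
coinduced Lie algebra module. We give a short proof of their theorem. It
rests on one estimate, which says that the Taylor coefficients of all
holomorphic sections grow at most like $R^n$, for an explicit constant
$R$. Linear maps on the enveloping algebra with this growth form a Banach
module for trivial reasons, so that no topology on the space of
holomorphic functions and no Peter--Weyl theory is needed. The Banach
structure is obtained for every holomorphic Banach representation of $P$,
whether $P$ is connected or not.
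\end{abstract}

\section*{Introduction}

Let $G$ be a connected complex Banach--Lie group whose Lie algebra $\g$
contains a finite dimensional semisimple subalgebra $\g_\Delta$, and
suppose that a Cartan subalgebra $\fh$ of $\g_\Delta$ splits $\g$ into
finitely many weight spaces. Such groups are called {\it weakly root
graded}; an example is the identity component of $\GL_n(A)$ for a unital
Banach algebra $A$. A holomorphic Banach representation $(\rho,E)$ of a
parabolic subgroup $P$ defines a vector bundle over $G/P$, whose
holomorphic sections are the elements of
$$ \cO_\rho(G,E) := \{ f \in \cO(G,E) : f(gp) = \rho(p)^{-1}f(g)
\text{ for } g \in G,\ p \in P\}. $$

In the situation of the Borel--Weil Theorem, $G/P$ is compact and this
space is finite dimensional. The counterpart for weakly root graded groups
is the main theorem of M\"uller, Neeb and Sepp\"anen
\cite[Thm.~3.7]{MNS10}, whose scalar case has precursors in M\"uller's
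thesis (see the introduction of \cite{MNS10}). It makes three assertions
for representations $\rho$ which are trivial on the unipotent radical of
$P$. The space $\cO_\rho(G,E)$ is a sum of finitely many $\fh$-weight
spaces. For connected $P$ it is a holomorphic Banach $G$-module. If $G$ is
also simply connected, then the Taylor map $\Phi$ identifies it with the
$\g_\Delta$-finite part $\cC^{[\g_\Delta]}$ of the continuous coinduced
module $\cC = \Hom_\fp(U(\g),E)_c$. The theorem is the background for the
study of line bundles in \cite{NS11}, and the proof in \cite{MNS10} is the
only one we know of.

That proof works with two auxiliary locally convex spaces. The first is
$\cC$, which is given a Fr\'echet topology and identified topologically
with $\Hom(U(\fn),E)_c$, where $\fn$ is a complement of $\fp$. Convex
geometry bounds the weights of $\cC^{[\g_\Delta]}$, and an analysis of
local finiteness along the Levi decomposition shows that this subspace is
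closed \cite[Sect.~2]{MNS10}. The second is $\cO_\rho(G,E)$ with the
compact open topology. It has to be complete, with a continuous action of
the semisimple group, so that the Peter--Weyl Theorem can be applied
\cite[Sect.~3, App.~B]{MNS10}.

In this note we prove all three assertions (Theorem~\ref{thm:main})
without these steps. Instead of topologizing a given module and proving
that it is complete, we start from a module which is obviously Banach. It
is the space $\cB$ of those $\beta \in \cC$ which satisfy
$$ \|\beta(z_1 \cdots z_n)\| \leq \mathrm{const}\cdot R^n
\|z_1\| \cdots \|z_n\| \quad \text{ for all } n, $$
for a suitable $R$. If $G$ is simply connected and $P$ is connected, we show that
\begin{equation} \label{eq:circle}
\Phi(\cO_\rho(G,E)) \subseteq \cC^{[\g_\Delta]} \subseteq \cB
\subseteq \Phi(\cO_\rho(G,E)),
\end{equation}
so that the three spaces coincide. The second inclusion is the Growth
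Theorem~\ref{thm:growth}. The first one comes from the same theorem,
applied to Fourier coefficients along a torus, and the third one from
taking matrix coefficients. As by-products we find that $\rho$ need not be
trivial on the unipotent radical, that the Banach structure exists for
disconnected $P$, and that $\dim \cO_\rho(G,E)$ has an explicit bound if
$G/P$ and $E$ are finite dimensional.

No result of \cite{MNS10} enters the proof, but several of its ideas do:
the Taylor map, the use of the Weyl group to turn a one-sided bound on
weights into nilpotence of $\fn$, the projection onto torus weights, and
the recovery of sections as matrix coefficients. Weyl invariance of
weights is also a standard tool for Weyl modules and other integrable
modules (\cite{FL04}, \cite{MNS15}). Growth conditions for functionals on
$U(\g)$ are used in \cite{Ne11} to study analytic vectors, and for finite
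dimensional groups the functions of exponential type (\cite{Ak09}) are
known to be the coefficients of holomorphic Banach representations
(\cite[Prop.~5.1]{Ar19}). What we add is the estimate in
Theorem~\ref{thm:growth}(b) and its use in \eqref{eq:circle}. Its constant
is independent of $n$, unlike the constants in the commutator estimate
\cite[Lemma~2.5]{MNS10}.

\section{Root graded groups and the Taylor map} \label{sec:1}

In this section we set up the notation, following \cite{MNS10}, and list
the textbook results that we use. For completeness we also prove two
routine lemmas.

\subsection*{Root gradings and parabolic subgroups}

Let $\g_\Delta$ be a finite dimensional complex semisimple Lie algebra with
Cartan subalgebra $\fh$, root system $\Delta$ and Weyl group $\cW$. We
write $\fh_\R$ for the real span of the coroots $\check\alpha$ and
$\Lambda := \{\mu \in \fh^* : \mu(\check\Delta) \subseteq \Z\}$ for the
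weight lattice. The $1$-connected complex Lie group with Lie algebra
$\g_\Delta$ is denoted $G_\Delta$. Besides basic calculus and Fourier
series, we need the following facts (\cite[Chs.~III--VII]{Kn02} for (F1)
and (F2), \cite[Ch.~III, \S 6.1, Thm.~1]{Bou89} for (F3)).

\begin{description}
\item[\rm(F1)] The ordered monomials in an ordered basis of a Lie algebra
span its enveloping algebra.
\item[\rm(F2)] A finite dimensional $\g_\Delta$-module is the sum of its
weight spaces, and its weights form a $\cW$-invariant subset of $\Lambda$.
Each element of $\cW$ is induced by an element of $G_\Delta$ normalizing
$\fh$. The subgroup $T := \exp(i\fh_\R)$ of $G_\Delta$ is a compact torus
with characters $\chi_\mu(\exp h) = e^{\mu(h)}$, $\mu \in \Lambda$.
\item[\rm(F3)] If $G_1$, $G_2$ are complex Banach--Lie groups and $G_1$ is
$1$-connected, then each continuous homomorphism from the Lie algebra of
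$G_1$ to that of $G_2$ is the derivative of a holomorphic homomorphism
$G_1 \to G_2$.
\end{description}

From now on $G$ is a connected complex Banach--Lie group which is
{\it weakly $\Delta$-graded}: its Lie algebra $\g$ contains $\g_\Delta$
and is a finite direct sum
$\g = \g_0 \oplus \bigoplus_{\alpha \in \cR}\g_\alpha$ of $\fh$-weight
spaces. For a $\g_\Delta$-module $V$, let $V^{[\g_\Delta]}$ be the sum of
its finite dimensional submodules.

\begin{lemma} \label{lem:finite}
{\rm(a)} If a $\g_\Delta$-module $V$ is a sum of finitely many weight
spaces, then $V = V^{[\g_\Delta]}$. In particular
$\g = \g^{[\g_\Delta]}$ and $\cR \subseteq \Lambda$.

{\rm(b)} If $V$ is a $\g$-module, then $V^{[\g_\Delta]}$ is a
$\g$-submodule.
\end{lemma}

\begin{proof}
(a) Take a basis $b_1,\ldots,b_d$ of $\g_\Delta$ made of root vectors,
which are nilpotent on $V$, and of elements of $\fh$, which are
diagonalizable with finitely many eigenvalues. For some $m$, each $b_i$
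thus satisfies a polynomial equation of degree $m$ on $V$. By (F1),
$U(\g_\Delta)v$ is spanned by the vectors $b_1^{j_1}\cdots b_d^{j_d}v$
with all $j_i < m$.

(b) If $F \subseteq \g$ and $F' \subseteq V$ are finite dimensional
$\g_\Delta$-submodules, then so is the span of $F.F'$, and by (a) the
subspaces $F$ exhaust $\g$.
\end{proof}

\begin{definition}
For $x_\Sigma \in \fh_\R$ we put
$$ \fp := \g_0 \oplus \bigoplus_{\alpha(x_\Sigma) \geq 0} \g_\alpha
\quad \text{ and } \quad
\fn := \bigoplus_{\alpha(x_\Sigma) < 0} \g_\alpha. $$
The subalgebra $\fp$ is called {\it parabolic}, and the corresponding
{\it parabolic subgroups} are the open subgroups $P$ of the normalizer
$N_G(\fp)$. They are complex Lie subgroups with Lie algebra $\fp$, and we
use nothing else about them.
\end{definition}

We rescale $x_\Sigma$ so that $\alpha(x_\Sigma) \leq -1$ for all weights
$\alpha$ of $\fn$. The projections of $\g = \fn \oplus \fp$ are
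polynomials in $\ad x_\Sigma$, hence continuous. Passing to an equivalent
norm on $\g$, we may therefore assume that
\begin{equation} \label{eq:norm}
\|y + z\| = \|y\| + \|z\| \quad (y \in \fn,\ z \in \fp), \qquad
\|[u,v]\| \leq \|u\|\,\|v\| \quad (u,v \in \g).
\end{equation}

\subsection*{The coinduced module and the Taylor map}

We fix a Banach space $E$ and a holomorphic homomorphism
$\rho \colon P \to \GL(E)$, with derivative
$\rho' \colon \fp \to \gl(E)$.

\begin{definition}
For a linear map $\beta \colon U(\g) \to E$, put
$p_0(\beta) := \|\beta(\1)\|$ and
$$ p_n(\beta) := \sup\{ \|\beta(z_1 \cdots z_n)\| :
z_i \in \g,\ \|z_i\| \leq 1\}. $$
The {\it continuous coinduced module} $\cC := \Hom_\fp(U(\g),E)_c$
consists of those $\beta$ for which every $p_n(\beta)$ is finite and
\begin{equation} \label{eq:coind}
\beta(Dz) = -\rho'(z)\beta(D) \quad \text{ for } \quad
D \in U(\g),\ z \in \fp.
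\end{equation}
An element $z \in \g$ acts on $\cC$ by $(z.\beta)(D) := -\beta(zD)$.
\end{definition}

On $\cO_\rho(G,E)$, the group $G$ acts by $(\pi(g)f)(g') := f(g^{-1}g')$,
and $\g$ acts by $(z.f)(g) := \frac{d}{dt}\big|_{t=0} f(\exp(-tz)g)$. The
{\it Taylor map} $\Phi$ assigns to $f \in \cO_\rho(G,E)$ the linear map
$U(\g) \to E$ given by
\begin{equation} \label{eq:taylor}
\begin{split}
\Phi(f)(z_1 \cdots z_n) &:= (-1)^n (z_n \cdots z_1.f)(\1) \\
&\phantom{:}= \partial_{t_1} \cdots \partial_{t_n}\big|_{t=0}\,
f\big(\exp(t_1z_1) \cdots \exp(t_nz_n)\big).
\end{split}
\end{equation}
In terms of right invariant differential operators, this is the map
$\Phi(f)(D) = (D_rf)(\1)$ of \cite{MNS10}.

\begin{lemma} \label{lem:taylor}
$\Phi \colon \cO_\rho(G,E) \to \cC$ is an injective morphism of
$\g$-modules.
\end{lemma}

\begin{proof}
The first line of \eqref{eq:taylor} gives $\Phi(z.f) = z.\Phi(f)$. The
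second line is an $n$-th derivative at $0$ of a holomorphic function on
$\g^n$, so that $p_n(\Phi(f)) < \infty$, and differentiating first in
$t_n$ yields \eqref{eq:coind}. Since
$f(\exp z) = \sum_n \Phi(f)(z^n)/n!$ for small $z$ and $G$ is connected,
$\Phi$ is injective.
\end{proof}

\section{Coinduced modules of exponential type} \label{sec:2}

In this section we single out a Banach submodule $\cB$ of $\cC$ by a
growth condition, and we show that it contains every submodule whose
weights behave like those of a finite dimensional $\g_\Delta$-module. The
relevant constants are
$$ c := \|\rho'(x_\Sigma)\|, \qquad
k := \big\lfloor |\cW|\,c \big\rfloor + 1, \qquad
R := \|\rho'\| + k. $$

\begin{definition} \label{def:B}
Let
$$ \cB := \Big\{ \beta \in \cC :
\|\beta\|_R := \sup_{n \geq 0} R^{-n}p_n(\beta) < \infty \Big\}. $$
This is a Banach space, for the same reason as $\ell^\infty$: a Cauchy
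sequence converges pointwise on $U(\g)$, the limit is linear and satisfies
\eqref{eq:coind}, and it is also the limit in norm. From
$p_n(z.\beta) \leq \|z\|\,p_{n+1}(\beta)$ we get
\begin{equation} \label{eq:bounded}
\|z.\beta\|_R \leq R\,\|z\|\,\|\beta\|_R \quad \text{ for } \quad
z \in \g,\ \beta \in \cB,
\end{equation}
so that $\g$ acts by a continuous homomorphism $\g \to \gl(\cB)$.
\end{definition}

\begin{theorem}[Growth Theorem] \label{thm:growth}
Let $V \subseteq \cC$ be a $\g$-submodule which is the sum of its weight
spaces and whose weights form a $\cW$-invariant subset of $\Lambda$. Then:
\begin{description}
\item[\rm(a)] $\beta(Dy_1 \cdots y_k) = 0$ for $\beta \in V$,
$D \in U(\g)$ and $y_1,\ldots,y_k \in \fn$.
\item[\rm(b)] $p_n(\beta) \leq (R-1)\,p_{n-1}(\beta)$ for $\beta \in V$
and $n \geq k$. In particular $V \subseteq \cB$.
\item[\rm(c)] $V$ has only finitely many weights.
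\end{description}
\end{theorem}

\begin{proof}
(a) Write $x := x_\Sigma$. Let $\beta \in V$ have weight $\mu$, and let
$Y = y_1 \cdots y_n$ with $n \geq 0$ and
$y_i \in \g_{\alpha_i} \subseteq \fn$. Then $xY = Yx + sY$ with
$s := \sum_i \alpha_i(x) \leq -n$, so that \eqref{eq:coind} gives
$$ \mu(x)\beta(Y) = -\beta(xY) = \rho'(x)\beta(Y) - s\beta(Y). $$
If $\beta(Y) \neq 0$, the real number $\mu(x) + s$ is thus an eigenvalue
of $\rho'(x)$, hence at least $-c$. Therefore
\begin{equation} \label{eq:degree}
\beta(Y) \neq 0 \quad \Longrightarrow \quad n \leq \mu(x) + c.
\end{equation}
As $U(\g) = U(\fn)U(\fp)$ by (F1), a non-zero $\beta$ cannot vanish on all
such $Y$. Hence $\mu(x) + c \geq 0$ for every weight $\mu$ of $V$, and in
particular for all the weights $w\mu$, $w \in \cW$. Their sum is fixed by
all reflections and is therefore zero. We conclude that
$$ \mu(x) + c \leq \sum_{w \in \cW} \big((w\mu)(x) + c\big)
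= |\cW|\,c < k. $$
By \eqref{eq:degree} and linearity, each element of $V$ vanishes on all
products of $k$ elements of $\fn$. This applies to the map
$D' \mapsto \beta(DD')$, which lies in $V$ because $V$ is a submodule.

(b) By \eqref{eq:norm}, the unit ball of $\g$ is the convex hull of the
unit balls of $\fn$ and $\fp$. It therefore suffices to estimate
$\beta(z_1 \cdots z_n)$ when each $z_i$ lies in one of these two balls. If
the last $k$ factors belong to $\fn$, the value is $0$ by (a). Otherwise
$z_i \in \fp$ for some $i > n-k$, and we move this factor to the right
end (a hat marks an omitted factor):
$$ z_1 \cdots z_n = (z_1 \cdots \widehat{z_i} \cdots z_n)\,z_i
+ \sum_{j = i+1}^n z_1 \cdots \widehat{z_i} \cdots
z_{j-1}[z_i,z_j]z_{j+1} \cdots z_n. $$
The sum has at most $k-1$ terms, each a product of $n-1$ elements of norm
at most $1$. Using \eqref{eq:coind} for the first term, we obtain
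$$ \|\beta(z_1 \cdots z_n)\| \leq (\|\rho'\| + k - 1)\,p_{n-1}(\beta)
= (R-1)\,p_{n-1}(\beta). $$
Consequently
\begin{equation} \label{eq:max}
\|\beta\|_R = \max_{n < k} R^{-n}p_n(\beta) < \infty.
\end{equation}

(c) By (b) and \eqref{eq:bounded}, each weight $\mu$ of $V$ satisfies
$|\mu(h)| \leq R\|h\|$ for $h \in \fh$, and bounded subsets of the lattice
$\Lambda$ are finite.
\end{proof}

\section{Spaces of holomorphic sections} \label{sec:3}

In this section we prove the main theorem and read off two consequences.
The notation is that of the preceding sections.

\begin{theorem} \label{thm:main}
Let $G$ be a connected weakly $\Delta$-graded Banach--Lie group, $P$ any
parabolic subgroup, and $(\rho,E)$ any holomorphic Banach representation
of $P$. Then:
\begin{description}
\item[\rm(a)] $\cO_\rho(G,E)$ is the direct sum of finitely many
$\fh$-weight spaces.
\item[\rm(b)] $\cO_\rho(G,E)$ is a Banach space under the norm
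$f \mapsto \|\Phi(f)\|_R$, and $\pi \colon G \to \GL(\cO_\rho(G,E))$ is a
holomorphic homomorphism.
\item[\rm(c)] If $G$ is simply connected and $P$ is connected, then $\Phi$
is an isomorphism of $\g$-modules from $\cO_\rho(G,E)$ onto
$\Hom_\fp(U(\g),E)_c^{[\g_\Delta]}$, and this space equals $\cB$.
\end{description}
\end{theorem}

\begin{proof}
(a) By (F3), the inclusion $\g_\Delta \subseteq \g$ integrates to a
homomorphism $\iota \colon G_\Delta \to G$. Let $V$ be the sum of the
weight spaces of $\cO_\rho(G,E)$ with weights in $\Lambda$. It is a
$\g$-submodule because $\cR \subseteq \Lambda$. If $g \in G_\Delta$
induces $w \in \cW$, then $\pi(\iota(g))$ maps the weight space of $\mu$
onto that of $w\mu$. So Theorem~\ref{thm:growth} applies to
$\Phi(V) \cong V$, and $V$ has finitely many weights.

For $f \in \cO_\rho(G,E)$ and $\mu \in \Lambda$, we integrate against the
normalized Haar measure of $T$ to define
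$$ f_\mu(g) := \int_T \chi_\mu(t)^{-1} f(\iota(t)^{-1}g)\,dt. $$
The integrand is jointly continuous and holomorphic in $g$, and $T$ is
compact, so that $f_\mu$ is holomorphic. It inherits the $P$-equivariance
of $f$ and satisfies $\pi(\iota(t))f_\mu = \chi_\mu(t)f_\mu$ for
$t \in T$. Hence $f_\mu$ lies in the $\mu$-weight space of $V$, and only
finitely many $f_\mu$ are non-zero. The continuous function
$t \mapsto f(\iota(t)^{-1}g)$ on $T$ has the Fourier coefficients
$f_\mu(g)$, so that it equals its finite Fourier series. At $t = \1$ this
says that $f = \sum_\mu f_\mu \in V$. Thus $\cO_\rho(G,E) = V$.

(c) We verify the three inclusions \eqref{eq:circle}. The first one
follows from (a) and Lemma~\ref{lem:finite}(a). The second one is
Theorem~\ref{thm:growth}(b), which applies to $\cC^{[\g_\Delta]}$ by
Lemma~\ref{lem:finite}(b) and (F2).

For the third one, we use (F3) to integrate the action of $\g$ on $\cB$ to
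a holomorphic homomorphism $\sigma \colon G \to \GL(\cB)$. The bounded
operator $\ev \colon \cB \to E$, $\beta \mapsto \beta(\1)$, satisfies
$\ev(z.\beta) = \rho'(z)\ev(\beta)$ for $z \in \fp$, by \eqref{eq:coind}.
Summing the exponential series, we get
$\ev \circ\, \sigma(p) = \rho(p) \circ \ev$ for $p \in \exp \fp$, and
hence for all $p$ in the connected group $P$. For $\beta \in \cB$, the
matrix coefficient
$$ F_\beta(g) := \ev(\sigma(g)^{-1}\beta) $$
therefore belongs to $\cO_\rho(G,E)$, and
$$ \Phi(F_\beta)(z_1 \cdots z_n) = (-1)^n \ev(z_n \cdots z_1.\beta)
= \beta(z_1 \cdots z_n). $$
Thus $\beta = \Phi(F_\beta)$, which proves (c). We also note that
$\pi(g)F_\beta = F_{\sigma(g)\beta}$.

(b) Let $q \colon \widetilde G \to G$ be the universal covering group. We
apply the proof of (c) to $\widetilde G$ and to the representation
$\rho \circ q$ of the identity component of $q^{-1}(P)$. This does not
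change $\rho'$ or $\cB$, and $\Phi(f \circ q) = \Phi(f)$. Since
$\ker q \subseteq q^{-1}(P)$, the pullbacks $f \circ q$ of the elements of
$\cO_\rho(G,E)$ are exactly those functions $F_\beta$ on $\widetilde G$
which satisfy
$$ F_\beta(gp) = \rho(q(p))^{-1}F_\beta(g) \quad \text{ for } \quad
g \in \widetilde G,\ p \in q^{-1}(P). $$
These conditions are closed in $\beta$ and invariant under
$\sigma(\widetilde G)$. So $\Phi$ identifies $\cO_\rho(G,E)$ with a closed
invariant subspace of $\cB$, and $\pi \circ q$ with the restriction of
$\sigma$ to it. As $q$ is locally biholomorphic, $\pi$ is holomorphic.
\end{proof}

\begin{remark}
We have $p_n \leq R^n\|\cdot\|_R$, and on $\Phi(\cO_\rho(G,E))$ the norm
is given by \eqref{eq:max}. The norm topology is therefore the topology
defined by all the seminorms $p_n$, which is the one used in \cite{MNS10}.
\end{remark}

The first part of the following corollary is \cite[Cor.~3.8]{MNS10}, where
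it is stated for the smaller class of root graded groups. The second part
is a quantitative form of \cite[Cor.~3.9]{MNS10}.

\begin{corollary}
Let $G$ be connected and weakly root graded, and let $P$ be parabolic.
\begin{description}
\item[\rm(a)] Every holomorphic function on $G/P$ is constant.
\item[\rm(b)] If $d := \dim \fn$ and $\dim E$ are finite, then
$\dim \cO_\rho(G,E) \leq \binom{d+k-1}{d} \dim E$.
\end{description}
\end{corollary}

\begin{proof}
By the proof of Theorem~\ref{thm:main}(a), the Growth Theorem applies to
$\Phi(\cO_\rho(G,E))$.

(a) For the trivial representation on $\C$ we have $k = R = 1$, so that
Theorem~\ref{thm:growth}(b) gives $p_n(\Phi(f)) = 0$ for $n \geq 1$. Hence
$f$ has the same image under $\Phi$ as the constant function $f(\1)$.

(b) By (F1), \eqref{eq:coind} and Theorem~\ref{thm:growth}(a), $\Phi(f)$
is determined by its values on the $\binom{d+k-1}{d}$ ordered monomials of
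degree less than $k$ in a basis of $\fn$.
\end{proof}

\begin{thebibliography}{MNS15}

\bibitem[Ak09]{Ak09} Akbarov, S.~S., {\it Holomorphic functions of
exponential type and duality for Stein groups with algebraic connected
component of identity}, J. Math. Sci. {\bf 162} (2009); arXiv:0806.3205.

\bibitem[Ar19]{Ar19} Aristov, O.~Yu., {\it Holomorphic functions of
exponential type on connected complex Lie groups}, J. Lie Theory {\bf 29}
(2019), 1045--1070; arXiv:1903.08080.

\bibitem[Bou89]{Bou89} Bourbaki, N., ``Lie Groups and Lie Algebras,
Chapters 1--3,'' Springer, Berlin, 1989.

\bibitem[FL04]{FL04} Feigin, B., and S.~Loktev, {\it Multi-dimensional
Weyl modules and symmetric functions}, Comm. Math. Phys. {\bf 251} (2004),
427--445.

\bibitem[Kn02]{Kn02} Knapp, A.~W., ``Lie Groups Beyond an Introduction,''
2nd ed., Progress in Math. {\bf 140}, Birkh\"auser, Boston, 2002.

\bibitem[MNS15]{MNS15} Manning, N., E.~Neher and H.~Salmasian,
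{\it Integrable representations of root-graded Lie algebras},
arXiv:1509.06784.

\bibitem[MNS10]{MNS10} M\"uller, Ch., K.-H.~Neeb and H.~Sepp\"anen,
{\it Borel--Weil theory for root graded Banach--Lie groups}, Int. Math.
Res. Not. {\bf 2010}, 783--823; numbering as in arXiv:0903.1188.

\bibitem[Ne11]{Ne11} Neeb, K.-H., {\it On analytic vectors for unitary
representations of infinite dimensional Lie groups}, Ann. Inst. Fourier
{\bf 61} (2011); arXiv:1002.4792.

\bibitem[NS11]{NS11} Neeb, K.-H., and H.~Sepp\"anen, {\it Borel--Weil
theory for groups over commutative Banach algebras}, J. Reine Angew. Math.
{\bf 655} (2011); arXiv:0909.1697.

\end{thebibliography}

\end{document}
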